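\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\U}{\mathcal U}
\newcommand{\PP}{\mathcal P}
\newcommand{\LL}{{\rm L}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\e}{\varepsilon}
\renewcommand{\phi}{\varphi}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{II$_1$ factors that embed into no algebra with a Cartan subalgebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
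We construct, in ZFC, a II$_1$ factor of density character $\aleph_1$ such that every embedding of it into a crossed product intertwines into the base. In particular, it is contained in no tracial von Neumann algebra with a Cartan subalgebra. We also find an amenable II$_1$ factor of density character $\aleph_1$ that embeds into no twisted group von Neumann algebra. For separable factors, we refute the relative form of the embedding question of Chifan, Drimbe and Ioana; their question itself remains open.
\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A \emph{tracial von Neumann algebra} is a von Neumann algebra $N$ equipped with a faithful normal tracial state $\tau$. Its \emph{density character} is the least cardinality of a subset that is dense for the norm $\|x\|_2=\tau(x^*x)^{1/2}$, and $N$ is \emph{separable} if this cardinal is countable. The classical examples are the algebras $\LL(G)$ of discrete groups and the crossed products $\LL^\infty(X)\rtimes G$ by measure preserving actions. When the action is free, $\LL^\infty(X)$ is a \emph{Cartan subalgebra}: it is maximal abelian, and its normalizer generates the crossed product.

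It has long been known that these constructions do not exhaust all II$_1$ factors. Connes \cite{Co75} found a factor that is not isomorphic to any $\LL(G)$. The first factors without Cartan subalgebras were non-separable and are due to Popa \cite{Po83}; separable examples came later, from the work of Voiculescu \cite{Vo96}. Stronger results of this kind were obtained in \cite{Io11,DV25}, and Fern\'andez Quero, Ioana and Tan \cite{FIT26} recently produced separable factors that are not crossed products by infinite groups.

Much less is known when isomorphisms are replaced with embeddings. By an \emph{embedding} of $M$ into $N$ we mean a normal injective $*$-homomorphism, which need not be unital.

\begin{ex}
The free group factors have no Cartan subalgebras, yet each of them embeds into the crossed product of a Bernoulli shift. Likewise, every amplification of $\LL(G)$ embeds into $\LL(G\times S_\infty)$, where $S_\infty$ is the group of finitary permutations of $\NN$, whether or not this amplification is a group factor.
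\end{ex}

Chifan, Drimbe and Ioana \cite[Theorem A]{CDI23} proved that every separable tracial von Neumann algebra embeds into a II$_1$ factor with property (T). They asked whether every separable II$_1$ factor embeds into a group factor \cite[Remark 1.1]{CDI23}. The only negative result in this direction that we know of concerns ultraproducts.

\begin{thm}[Ma, \cite{Ma26}]\label{Thm:Ma}
No ultraproduct II$_1$ factor, and no finite index subfactor of one, embeds into the von Neumann algebra of a discrete group.
\end{thm}

The factors in Theorem \ref{Thm:Ma} are non-amenable and have density character at least $2^{\aleph_0}$, and the targets are group algebras. This leaves the following problem.

\begin{prob}\label{MainProb}
Does every II$_1$ factor embed into a tracial von Neumann algebra with a Cartan subalgebra? Does every amenable II$_1$ factor embed into a group von Neumann algebra?
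\end{prob}

We answer both questions in the negative. Our examples have the smallest uncountable density character, and no additional set theoretic axioms are needed.

\begin{thm}\label{MainThm}
There exists a II$_1$ factor $M$ of density character $\aleph_1$ with the following property. Let $B\subset N$ be tracial von Neumann algebras such that either
\begin{enumerate}
\item[(a)] $N$ is a cocycle crossed product of $B$ by a discrete group, or
\item[(b)] $B$ is regular in $N$ and $B'\cap N\subset B$.
\end{enumerate}
If $M$ embeds into $N$, then a non-zero corner of $M$ embeds into $B$. In particular, $M$ embeds into no tracial von Neumann algebra with a Cartan subalgebra.
\end{thm}

\begin{thm}\label{Thm:Amen}
There exists an amenable II$_1$ factor of density character $\aleph_1$ that has a Cartan subalgebra and embeds neither into a twisted group von Neumann algebra nor into the von Neumann algebra of a compact quantum group of Kac type.
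\end{thm}

The cardinal in Theorem \ref{Thm:Amen} is optimal. Indeed, by Connes' theorem \cite{Co76}, every separable amenable tracial von Neumann algebra embeds into $\LL(S_\infty)$.

We stress that we do not settle the question of \cite{CDI23}, which is about separable factors. In the separable setting we prove only that its relative version fails (Theorem \ref{Thm:Sep}). The next section states the results in full generality and describes the method.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Outline of the paper}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Sparse filtrations}

Every element of $\LL(G)$ can be approximated by elements with finitely many non-zero Fourier coefficients. We keep track of how many coefficients are needed, but not of where they are located. The following definition records the properties of this count that we use. Here $\langle N,e_B\rangle$ is the basic construction, $\Tr$ is its canonical trace, and $\widehat y$ is the vector of $\LL^2(N)$ given by $y\in N$.

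\begin{defn}\label{Def:Sparse}
A \emph{filtration} of a tracial von Neumann algebra $N$ is a sequence $X_1\subset X_2\subset\cdots$ of non-empty subsets of $N$, each closed under multiplication by scalars, such that the following hold.
\begin{enumerate}
\item[(F1)] The union of the sets $X_k$ is weakly dense in $N$.
\item[(F2)] There is a non-decreasing function $\phi\colon\NN\to\NN$ with $\phi(k)\ge k$ such that $X_k+X_k$, $X_kX_k$ and $X_k^*$ are contained in $X_{\phi(k)}$ for all $k$.
\end{enumerate}
The filtration is \emph{sparse over} a von Neumann subalgebra $B\subset N$ if, in addition:
\begin{enumerate}
\item[(F3)] There are a commuting family $\PP$ of projections in $\langle N,e_B\rangle$ and finite constants $C_k$ such that every $y\in X_k$ satisfies $s\widehat y=\widehat y$ for some $s\in\PP$ with $\Tr(s)\le C_k$.
\end{enumerate}
We say that $N$ is \emph{sparse over $B$} if it has such a filtration.
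\end{defn}

All the algebras that appear as targets in the introduction are sparse over their natural subalgebras (Lemma \ref{Lem:Examples}). Our main technical result is stated in terms of Popa's intertwining relation $\prec$, which is recalled in Section \ref{Sec:Prelim}.

\begin{thm}\label{Thm:Gen}
Every separable tracial von Neumann algebra is contained in a II$_1$ factor $M$ of density character $\aleph_1$ with the following property. If $N$ is sparse over $B$ and $M\subset pNp$ for a non-zero projection $p\in N$, then $M\prec_N B$.
\end{thm}

The proof has two parts. In Section \ref{Sec:Sparse} we show that, if $Q\nprec_N B$, then no single set $X_k$ approximates all unitaries of $Q$. This is a relative of the height arguments of Ioana, Popa and Vaes \cite{IPV13}; Fourier heights are also used in \cite{Ma26}. In Section \ref{Sec:Constr} we build a factor whose unitaries are uniformly approximable with respect to \emph{every} filtration. For this we prescribe the commutators of uncountably many unitaries by means of a coloring of Todorcevic \cite{To87}.

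The idea of the second part comes from group theory. It is modeled on Shelah's uncountable groups \cite{Sh80} and on the strong boundedness property studied in \cite{Be06,Cor06}. Colorings of pairs were used to define relations in uncountable groups in \cite{SS87,PR23}.

\subsection{Ultraproducts and separable factors}

In Section \ref{Sec:Ultra} we extend Theorem \ref{Thm:Ma} to all sparse targets.

\begin{thm}\label{Thm:Ultra}
Let $M$ be a II$_1$ factor that is the tracial ultraproduct of a sequence of finite factors along a free ultrafilter. If $N$ is sparse over $B$ and $M\subset pNp$, then $M\prec_N B$. In particular, $M$ embeds into no tracial von Neumann algebra with a Cartan subalgebra.
\end{thm}

For group algebras this is Ma's theorem. That ultrapowers have no Cartan subalgebras themselves goes back to Popa \cite{Po83}, and crossed product decompositions over diffuse algebras are excluded in \cite[Proposition 3.17]{GKPT}. As in those papers, the feature of ultraproducts that matters is their abundance of inner automorphisms.

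The same argument has a separable consequence. A natural attempt at the question of \cite{CDI23} is to embed a factor step by step, enlarging the group at each step. The next result shows that such a step can be impossible, whichever group one starts from.

\begin{thm}\label{Thm:Sep}
Let $G$ be a non-trivial countable group whose non-trivial conjugacy classes are infinite. There exists a separable II$_1$ factor $M\supset\LL(G)$ with property (T) such that, for every group $H$ containing $G$, the inclusion $\LL(G)\subset \LL(H)$ does not extend to an embedding of $M$ into $\LL(H)$.
\end{thm}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries on von Neumann algebras}\label{Sec:Prelim}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Tracial von Neumann algebras}

We refer to \cite{AP} for background. Separability is assumed only where it is stated. We write $\U(N)$ for the unitary group of $N$ and $(N)_1$ for its unit ball in the operator norm. A subalgebra is \emph{regular} if its normalizer in $\U(N)$ generates $N$. Every $x\in(N)_1$ is the mean of two unitaries: write $x=u|x|$ with $u\in\U(N)$, and $|x|=(v+v^*)/2$ with $v=|x|+i(1-|x|^2)^{1/2}$.

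We will need HNN extensions in the following form.

\begin{thm}[Ueda, \cite{Ue05}]\label{Thm:HNN}
Let $P$ be a separable tracial von Neumann algebra and $\theta\colon D\to D'$ a trace preserving $*$-isomorphism between von Neumann subalgebras of $P$. Then $P$ is contained, with its trace, in a separable tracial von Neumann algebra that has a unitary $a$ with $axa^*=\theta(x)$ for all $x\in D$.
\end{thm}

The next fact is standard.

\begin{lem}\label{Lem:Free}
Let $b$ be a Haar unitary that is free from a von Neumann subalgebra $P$, and let $v\in\U(P)$. Then $vb$ is a Haar unitary that is free from $P$.
\end{lem}

\begin{proof}
A unitary $b$ is Haar and free from $P$ if and only if $\tau(x_0b^{\e_1}x_1\cdots b^{\e_n}x_n)=0$ whenever $n\ge1$, $\e_i=\pm1$, $x_i\in P$, and $\tau(x_i)=0$ for all $0<i<n$ with $\e_i\neq\e_{i+1}$. Substitute $vb$ for $b$ in such a word. A letter $x_i$ between two opposite exponents becomes $x_i$ or $v^*x_iv$, so we obtain a word in $b$ of the same kind.
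\end{proof}

Let $B\subset N$ be a von Neumann subalgebra, with trace preserving conditional expectation $E_B$. The basic construction $\langle N,e_B\rangle$ is generated by $N$ and the projection $e_B$ of $\LL^2(N)$ onto $\LL^2(B)$. Its trace satisfies $\Tr(xe_By)=\tau(xy)$, and the span of $Ne_BN$ is dense in $\LL^2(\langle N,e_B\rangle,\Tr)$. For $T\in\langle N,e_B\rangle$ we have $e_BTe_B\in Be_B$, and hence $\Tr(e_BTe_B)=\langle T\widehat 1,\widehat 1\rangle$. It follows that
\begin{equation}\label{Eq:HS}
\|S\widehat x\|_2=\|Sxe_B\|_{2,\Tr}\le\|S\|_{2,\Tr}\,\|x\|\qquad\text{for all } S\in\langle N,e_B\rangle,\ x\in N.
\end{equation}

\subsection{Intertwining of subalgebras}

We use Popa's criterion \cite[Theorem 2.1 and Corollary 2.3]{Po06} in its version for nets, which needs no separability (see \cite[Chapter 17]{AP}).

\begin{thm}[Popa]\label{Thm:Popa}
Let $Q\subset pNp$ and $B\subset N$ be von Neumann subalgebras. The following are equivalent.
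\begin{enumerate}
\item[(a)] There are non-zero projections $p_0\in Q$ and $q_0\in B$, a normal unital $*$-homomorphism $\theta\colon p_0Qp_0\to q_0Bq_0$, and a non-zero partial isometry $v\in p_0Nq_0$ such that $xv=v\theta(x)$ for all $x\in p_0Qp_0$.
\item[(b)] There is no net $u_i\in\U(Q)$ such that $\|E_B(xu_iy)\|_2\to0$ for all $x,y\in N$.
\item[(c)] There is a non-zero positive $h\in Q'\cap p\langle N,e_B\rangle p$ with $\Tr(h)<\infty$.
\end{enumerate}
\end{thm}

When these conditions hold, one writes $Q\prec_NB$. If $Q$ is a factor, the map $\theta$ in (a) is injective, so a corner of $Q$ embeds into $B$. In particular, a II$_1$ factor never satisfies $Q\prec_N B$ with $B$ abelian. Similarly, a diffuse algebra never satisfies $Q\prec_N\CC1$.

\begin{lem}\label{Lem:Escape}
Suppose that $Q\subset pNp$ and $Q\nprec_NB$.
\begin{enumerate}
\item[(a)] For every projection $q\in\langle N,e_B\rangle$ of finite trace and every $\delta>0$, there is $u\in\U(Q)$ with $\|q\widehat u\|_2<\delta$.
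\item[(b)] If $F\subset Q$ is a unital copy of a matrix algebra, then $F'\cap Q\nprec_NB$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Choose a finite sum $T=\sum_ix_ie_By_i$ with $\|q-T\|_{2,\Tr}<\delta/2$. By (\ref{Eq:HS}), every $u\in\U(Q)$ satisfies
$$\|q\widehat u\|_2<\delta/2+\sum_i\|x_i\|\,\|E_B(y_iu)\|_2.$$
Since condition (b) of Theorem \ref{Thm:Popa} fails, the last sum can be made smaller than $\delta/2$.

(b) Suppose that $h$ is as in Theorem \ref{Thm:Popa} (c) for $F'\cap Q$. Average $vhv^*$ over a finite subgroup of $\U(F)$ that spans $F$. The result is positive, has the same trace as $h$, and commutes with both $F$ and $F'\cap Q$. These two algebras generate $Q$, so $Q\prec_NB$, a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Sparse filtrations}\label{Sec:Sparse}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

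\subsection{Examples and first properties}

\begin{lem}\label{Lem:Examples}
A tracial von Neumann algebra $N$ is sparse over $B$ in each of the following cases.
\begin{enumerate}
\item[(a)] $N$ is a cocycle crossed product of $B$ by a discrete group $G$. This includes twisted group von Neumann algebras, for which $B=\CC1$.
\item[(b)] $B$ is regular in $N$ and $B'\cap N\subset B$. This includes Cartan subalgebras.
\item[(c)] $N$ is the von Neumann algebra of a compact quantum group of Kac type, with its Haar trace, and $B=\CC1$.
\end{enumerate}
\end{lem}

\begin{proof}
In all three cases we can take $\phi(k)=2k^2$.

(a) Let $X_k$ consist of the sums of at most $k$ terms $u_gb$, where $b\in B$ and $(u_g)_{g\in G}$ are the canonical unitaries. Conditions (F1) and (F2) are clear. The projections $u_ge_Bu_g^*$ are pairwise orthogonal and have trace $1$. Their finite sums give (F3) with $C_k=k$.

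(b) Let $X_k$ consist of the sums of at most $k$ terms $vb$, where $b\in B$ and $v$ normalizes $B$. Again (F1) and (F2) are clear. For $v$ in the normalizer, put $z_v=v^*E_B(v)$. For $b\in B$ we have
$$E_B(v)b=E_B((vbv^*)v)=vbv^*E_B(v).$$
Thus $z_v\in B'\cap N$, which is the center of $B$. Applying $E_B$ to the equality $vz_v=E_B(v)$ gives $vz_v^2=vz_v$. So $z_v$ is a central idempotent of $B$, and hence a projection.

Let $P_v=ve_Bv^*$. For $v,w$ in the normalizer,
$$P_wP_v=wE_B(w^*v)e_Bv^*=vz_{w^*v}e_Bv^*.$$
This operator is self-adjoint, so $P_v$ and $P_w$ commute. Since $\Tr(P_v)=1$ and $P_v\widehat{vb}=\widehat{vb}$, the finite suprema of the projections $P_v$ give (F3) with $C_k=k$.

(c) Let $X_k$ be the union of the coefficient spaces of all unitary representations of dimension at most $k$. Direct sums, tensor products and conjugates of representations give (F2). By the Peter--Weyl theory of compact quantum groups, (F1) holds and the coefficient spaces of inequivalent irreducible representations are orthogonal. Here $\Tr$ is the usual trace on the algebra of all bounded operators on $\LL^2(N)$. The projections onto finite sums of these spaces give (F3) with $C_k=k^2$.
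\end{proof}

Fix a filtration of $N$. We write $\dist(x,X_k)$ for the $\|\cdot\|_2$-distance from $x$ to $X_k$, and we put
$$d_k(x)=\inf\{\|x-y\|_2\mid y\in X_k\cap(N)_1\}\qquad\text{for }x\in(N)_1.$$
Clearly $\dist(x,X_k)\le d_k(x)$. The function $d_k$ is $1$-Lipschitz for $\|\cdot\|_2$, and it is non-increasing in $k$. We denote the $j$-th iterate of $\phi$ by $\phi^j$.

\begin{lem}\label{Lem:Basic}
For all $x,x'\in(N)_1$ and $k\in\NN$, the following hold.
\begin{enumerate}
\item[(a)] $d_k(x)\to0$ as $k\to\infty$.
\item[(b)] $d_{\phi(k)}(x^*)\le d_k(x)$ and $d_{\phi(k)}(xx')\le d_k(x)+d_k(x')$.
\item[(c)] $\dist(x+x',X_{\phi(k)})\le\dist(x,X_k)+\dist(x',X_k)$.
\end{enumerate}
\end{lem}

\begin{proof}
The union of the sets $X_k$ is a weakly dense $*$-subalgebra, so (a) follows from Kaplansky's density theorem. Parts (b) and (c) follow from (F2) and the inequality $\|xx'-yy'\|_2\le\|x-y\|_2+\|x'-y'\|_2$, which holds for contractions.
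\end{proof}

\subsection{Unitaries that are far from a given level}

The next proposition is the only place where (F3) is used. It will be important that the bound does not depend on $k$.

\begin{prop}\label{Prop:Far}
Let $(X_k)$ be a filtration of $N$ that is sparse over $B$. Let $Q\subset pNp$ be a von Neumann subalgebra with $Q\nprec_NB$, and let $t=\tau(p)>0$. Then for every $k$ there is $u\in\U(Q)$ such that $\dist(u,X_k)\ge\sqrt t/9$.
\end{prop}

\begin{proof}
Every element of $(Q)_1$ is the mean of two unitaries of $Q$. By Lemma \ref{Lem:Basic} (c), it therefore suffices to find, for every $k$, an element of $(Q)_1$ at distance at least $\sqrt t/9$ from $X_k$. Assume that for some $k$ there is no such element. We fix a large integer $n$. Below, $o(1)$ denotes a quantity that tends to $0$ as $n\to\infty$, at a rate that depends only on $t$.

We first construct $w_1,\ldots,w_n\in\U(Q)$ and pairwise orthogonal projections $q_1,\ldots,q_n$ of finite trace, lying in the abelian von Neumann algebra generated by $\PP$, such that
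\begin{equation}\label{Eq:Disjoint}
\|(1-q_j)\widehat w_j\|_2\le 2/n\qquad\text{for all }j.
\end{equation}
Suppose that $q_1,\ldots,q_{j-1}$ have been chosen, and let $q$ be their sum. Lemma \ref{Lem:Escape} (a) provides $w_j\in\U(Q)$ with $\|q\widehat w_j\|_2<1/n$. By (F1) and (F3), there is $r\in\PP$ of finite trace with $\|(1-r)\widehat w_j\|_2<1/n$. Put $q_j=r(1-q)$. Then $1-q_j=(1-r)+rq$, which gives (\ref{Eq:Disjoint}).

For signs $\e_1,\ldots,\e_n\in\{\pm1\}$, let
$$x=\frac1{\sqrt n}\sum_{j=1}^n\e_jw_j\in Q,\qquad \xi=\frac1{\sqrt n}\sum_{j=1}^n\e_jq_j\widehat w_j\in \LL^2(N).$$
By (\ref{Eq:Disjoint}), we have $\|\widehat x-\xi\|_2\le2/\sqrt n$. The summands of $\xi$ are orthogonal, so $t-4/n^2\le\|\xi\|_2^2\le t$. Hence $\|x\|_2=\sqrt t+o(1)$ for every choice of signs.

Expand $\tau((x^*x)^2)$ and average over all signs. At most $3n^2$ terms survive, and each has modulus at most $t/n^2$. We can therefore fix the signs so that $\tau((x^*x)^2)\le3t$. Let $f\in Q$ be the spectral projection of $|x|$ for the interval $[0,3]$, and let $x_0=xf$. Then $\|x_0\|\le3$ and
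$$\langle x,x_0\rangle=\tau(x^*xf)\ge\|x\|_2^2-\frac19\,\tau((x^*x)^2)\ge\frac{2t}3-o(1).$$
By our assumption, there is $y\in X_k$ with $\|x_0/3-y\|_2<\sqrt t/9$. In particular, $\|y\|_2\le2$ and
\begin{equation}\label{Eq:Lower}
3|\langle x,y\rangle|\ge\langle x,x_0\rangle-\|x\|_2\,\|x_0-3y\|_2\ge\frac t3-o(1).
\end{equation}

On the other hand, choose $s\in\PP$ with $s\widehat y=\widehat y$ and $\Tr(s)\le C_k$. Since $s$ commutes with $q_j$, inequality (\ref{Eq:HS}) gives
$$|\langle q_j\widehat w_j,\widehat y\rangle|=|\langle sq_j\widehat w_j,q_j\widehat y\rangle|\le\Tr(sq_j)^{1/2}\,\|q_j\widehat y\|_2.$$
The projections $q_j$ are orthogonal. By the Cauchy--Schwarz inequality, the sum of the right-hand sides over $j$ is at most $C_k^{1/2}\|y\|_2$. Consequently,
$$|\langle x,y\rangle|\le\|\widehat x-\xi\|_2\,\|y\|_2+|\langle\xi,\widehat y\rangle|\le\frac{2(2+C_k^{1/2})}{\sqrt n}.$$
For large $n$, this contradicts (\ref{Eq:Lower}).
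\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Constructing factors with prescribed commutators}\label{Sec:Constr}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Colorings and uniform approximation}

As usual, $\omega_1$ denotes the set of countable ordinals. The following theorem holds in ZFC.

\begin{thm}[Todorcevic, \cite{To87}]\label{Thm:Tod}
Let $C$ be a non-empty set of cardinality at most $\aleph_1$. There is a function $c(\beta,\alpha)\in C$, defined for $\beta<\alpha<\omega_1$, that takes every value in $C$ on the pairs from every uncountable subset of $\omega_1$.
\end{thm}

We will use this coloring to arrange the hypothesis of the next lemma. We write $[a,b]=aba^*b^*$.

\begin{lem}\label{Lem:Pigeon}
Let $M$ be a II$_1$ factor, $Q\subset M$ a von Neumann subalgebra, and $a_\alpha,b_\alpha\in\U(M)$ for $\alpha<\omega_1$. Suppose that, for every uncountable $I\subset\omega_1$, the $\|\cdot\|_2$-closure of the set
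$$\{[a_\alpha,b_\beta]\mid\alpha,\beta\in I\}$$
contains $\U(Q)$. If $N$ is sparse over $B$ and $M\subset pNp$, then $Q\prec_NB$.
\end{lem}

\begin{proof}
Let $t=\tau(p)$ and $\eta=\sqrt t/40$. Since $M$ is a factor, the trace of $N$ restricts to $t$ times the trace of $M$. So the two $2$-norms define the same topology on $M$.

By Lemma \ref{Lem:Basic} (a), for every $\alpha$ there is $k$ such that $d_k(a_\alpha)<\eta$ and $d_k(b_\alpha)<\eta$. There are only countably many values of $k$, so the same $k$ works for all $\alpha$ in some uncountable set $I$. For $\alpha,\beta\in I$, we write $[a_\alpha,b_\beta]=(a_\alpha b_\beta)(b_\beta a_\alpha)^*$. Lemma \ref{Lem:Basic} (b) then gives
$$d_{\phi^3(k)}([a_\alpha,b_\beta])<4\eta.$$
By continuity, $d_{\phi^3(k)}(u)\le4\eta<\sqrt t/9$ for every $u\in\U(Q)$. Proposition \ref{Prop:Far} implies that $Q\prec_NB$.
\end{proof}

\subsection{The main construction}

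\begin{proof}[Proof of Theorem \ref{Thm:Gen}]
Let $M_0$ be a separable diffuse tracial von Neumann algebra containing the given one, for example its tensor product with $\LL(\ZZ)$. Let $c$ be a coloring as in Theorem \ref{Thm:Tod} with $C=\omega_1\times\NN$.

By transfinite induction, we construct an increasing chain $(M_\alpha)_{\alpha<\omega_1}$ of separable tracial von Neumann algebras, with trace preserving inclusions, and unitaries $a_\alpha,b_\alpha\in M_{\alpha+1}$. The element $b_\alpha$ will be a Haar unitary that is free from $M_\alpha$. At a limit ordinal, we take the tracial inductive limit of the preceding algebras. As soon as $M_\alpha$ is defined, we fix a $\|\cdot\|_2$-dense sequence $(u_{\alpha,n})_{n\in\NN}$ in $\U(M_\alpha)$.

Suppose that $M_\alpha$ has been constructed. For $\beta<\alpha$, write $c(\beta,\alpha)=(\gamma,n)$ and put
$$v_{\beta,\alpha}=\begin{cases}u_{\gamma,n}&\text{if }\gamma\le\beta,\\ 1&\text{otherwise.}\end{cases}$$
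In both cases, $v_{\beta,\alpha}\in\U(M_\beta)$. By Lemma \ref{Lem:Free}, the element $v_{\beta,\alpha}b_\beta\in M_{\beta+1}$ is a Haar unitary that is free from $M_\beta$. The algebra $M_\beta$ contains $v_{\beta',\alpha}b_{\beta'}$ for all $\beta'<\beta$. By induction on the size of a finite subfamily, $(v_{\beta,\alpha}b_\beta)_{\beta<\alpha}$ is therefore a free family of Haar unitaries in $M_\alpha$. The same is true of $(b_\beta)_{\beta<\alpha}$.

It follows that $b_\beta\mapsto v_{\beta,\alpha}b_\beta$ extends to a trace preserving isomorphism between the von Neumann algebras generated by these two families. Theorem \ref{Thm:HNN} provides a separable algebra $\widetilde M_\alpha\supset M_\alpha$ and a unitary $a_\alpha\in\widetilde M_\alpha$ that implements this isomorphism. Thus
\begin{equation}\label{Eq:Comm}
[a_\alpha,b_\beta]=v_{\beta,\alpha}\qquad\text{for all }\beta<\alpha.
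\end{equation}
We let $M_{\alpha+1}$ be the tracial free product $\widetilde M_\alpha*\LL(\ZZ)$, and we let $b_\alpha$ be the canonical generator of $\LL(\ZZ)$. This completes the inductive step.

Let $M$ be the tracial inductive limit of the chain. Every element of $M$ is the $\|\cdot\|_2$-limit of a bounded sequence from $\bigcup_\alpha M_\alpha$, and every countable subset of $\omega_1$ is bounded. Hence $M=\bigcup_\alpha M_\alpha$. Each $M_{\alpha+1}$ is a free product of two diffuse algebras, and thus a II$_1$ factor. So $M$ is a II$_1$ factor. It is a union of $\aleph_1$ separable algebras and contains the orthonormal family $(b_\alpha)_{\alpha<\omega_1}$, so its density character is $\aleph_1$.

Finally, let $I\subset\omega_1$ be uncountable and let $(\gamma,n)\in\omega_1\times\NN$. The set $\{\beta\in I\mid\beta\ge\gamma\}$ is still uncountable, so it contains $\beta<\alpha$ with $c(\beta,\alpha)=(\gamma,n)$. By (\ref{Eq:Comm}), we have $[a_\alpha,b_\beta]=u_{\gamma,n}$. The unitaries $u_{\gamma,n}$ are dense in $\U(M)$, and so Lemma \ref{Lem:Pigeon} applies with $Q=M$.
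\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}]
Let $M$ be provided by Theorem \ref{Thm:Gen}. By Lemma \ref{Lem:Examples}, any embedding as in the statement satisfies $M\prec_NB$. Hence a non-zero corner of $M$ embeds into $B$. This is impossible if $B$ is abelian.
\end{proof}

\begin{cor}
Let $M$ be the factor constructed above. If $N$ is sparse over a subalgebra $B$ that is amenable or separable, then $M$ does not embed into $N$.
\end{cor}

\begin{proof}
The factor $M$ is non-separable and contains $\LL(\mathbb F_2)$. So each of its non-zero corners is non-separable and non-amenable, and cannot embed into $B$.
\end{proof}

\subsection{An amenable example}

For targets that are sparse over $\CC1$, it is enough to control the unitaries of one diffuse abelian subalgebra. We can then let the unitaries $a_\alpha$ commute with each other.

\begin{proof}[Proof of Theorem \ref{Thm:Amen}]
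Let $A=\LL^\infty([0,1])$, and let $(u_n)_{n\in\NN}$ be $\|\cdot\|_2$-dense in $\U(A)$. Let $c$ be a coloring as in Theorem \ref{Thm:Tod} with $C=\NN$. Let $D$ be the tracial tensor product of $A$ with $\aleph_1$ copies of $\LL^\infty(\mathbb T)$, indexed by $\omega_1$. We denote by $b_\beta\in\U(D)$ the coordinate function of the $\beta$-th circle.

Fix $\lambda\in\mathbb T$ of infinite order. For $\alpha<\omega_1$, define an automorphism $\sigma_\alpha$ of $D$ that is the identity on $A$ and satisfies
$$\sigma_\alpha(b_\beta)=\begin{cases}u_{c(\beta,\alpha)}\,b_\beta&\text{if }\beta<\alpha,\\ \lambda b_\beta&\text{if }\beta=\alpha,\\ b_\beta&\text{if }\beta>\alpha.\end{cases}$$
Over each point of $[0,1]$, this is a rotation of the torus $\mathbb T^{\omega_1}$. So the automorphisms $\sigma_\alpha$ preserve the trace and commute. They define an action on $D$ of the free abelian group $\Lambda$ with basis $\omega_1$.

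The metabelian group $\Gamma=\big(\bigoplus_\ZZ\Lambda\big)\rtimes\ZZ$ acts on $\widetilde D=\overline\bigotimes_\ZZ D$. Here each copy of $\Lambda$ acts on its own tensor factor, and $\ZZ$ acts by the shift. The shift is mixing, so the action is ergodic.

We claim that the action is free. It suffices to find, for each $g=(f,m)\in\Gamma\setminus\{1\}$, an element $y\in\widetilde D$ such that $g\cdot y-y$ has full support. Let $b_\beta^{(i)}$ be the copy of $b_\beta$ in the $i$-th tensor factor.

If $m\ne0$, take $y=b_0^{(i)}$ with $i$ so large that $f(i+m)=0$. Then $g\cdot y-y=b_0^{(i+m)}-b_0^{(i)}$, which has full support. If $m=0$, choose $i$ with $f(i)\neq0$. Let $\alpha$ be the largest ordinal at which $f(i)$ has a non-zero coordinate, say $\ell$. For $y=b_\alpha^{(i)}$ we get $g\cdot y-y=(\lambda^\ell-1)y$. This proves the claim.

Consequently, $M=\widetilde D\rtimes\Gamma$ is a II$_1$ factor, and $\widetilde D$ is a Cartan subalgebra of it. It is amenable because $\Gamma$ is, and its density character is $\aleph_1$.

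Identify $D$ with the tensor factor at $0$, and let $a_\alpha\in\U(M)$ be the canonical unitary that implements $\sigma_\alpha$ on this factor. Then $[a_\alpha,b_\beta]=u_{c(\beta,\alpha)}$ for all $\beta<\alpha$. By the choice of $c$, Lemma \ref{Lem:Pigeon} applies with $Q=A$. If $M$ were contained in a corner of an algebra $N$ that is sparse over $\CC1$, we would get $A\prec_N\CC1$. This is impossible since $A$ is diffuse. Parts (a) and (c) of Lemma \ref{Lem:Examples} finish the proof.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Ultraproducts and separable factors}\label{Sec:Ultra}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Two copies of the hyperfinite factor}

By a \emph{tensor sequence} in a II$_1$ factor $P$ we mean a sequence of pairwise commuting unital copies of $\mathbb M_2(\CC)$, with chosen matrix units $(e^{(n)}_{ij})_{i,j=1,2}$. We will produce two tensor sequences that are approximated at very different speeds.

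\begin{lem}\label{Lem:TwoSeq}
Let $(X_k)$ be a filtration of $N$ that is sparse over $B$. Let $P\subset pNp$ be a II$_1$ factor with $P\nprec_NB$, and put $\eta=\sqrt{\tau(p)}/100$. There are tensor sequences $(e^{(n)}_{ij})$ and $(f^{(n)}_{ij})$ in $P$, and integers $k_n\ge n$, such that
\begin{equation}\label{Eq:Speeds}
d_{k_n}(f^{(n)}_{12})<\eta\qquad\text{and}\qquad d_{\phi^2(k_n)}(e^{(n)}_{12})\ge4\eta\qquad\text{for all }n.
\end{equation}
\end{lem}

\begin{proof}
Take any tensor sequence $(f^{(n)}_{ij})$ in $P$, and choose $k_n\ge n$ satisfying the first inequality. We define the other sequence inductively.

Let $F$ be the matrix algebra generated by its first $n-1$ terms. Choose unital $2\times2$ matrix units $(g_{ij})$ in $F'\cap P$, and let $Q$ be the commutant in $P$ of $F\cup\{g_{ij}\}$. By Lemma \ref{Lem:Escape} (b), we have $Q\nprec_NB$. Fix $m\ge\phi^2(k_n)$ with $d_m(g_{21})<\eta$. Proposition \ref{Prop:Far} provides $w\in\U(Q)$ such that $\dist(w,X_{\phi^2(m)})>10\eta$.

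Put
$$e^{(n)}_{11}=g_{11},\qquad e^{(n)}_{12}=g_{12}w,\qquad e^{(n)}_{21}=g_{21}w^*,\qquad e^{(n)}_{22}=g_{22}.$$
These are matrix units commuting with $F$. Since $w=e^{(n)}_{12}g_{21}+g_{21}e^{(n)}_{12}$, Lemma \ref{Lem:Basic} gives
$$10\eta<\dist(w,X_{\phi^2(m)})\le2\big(d_m(e^{(n)}_{12})+\eta\big).$$
Hence $d_{\phi^2(k_n)}(e^{(n)}_{12})\ge d_m(e^{(n)}_{12})>4\eta$.
\end{proof}

\begin{lem}\label{Lem:NoConj}
Let $N$ have a filtration, and suppose that (\ref{Eq:Speeds}) holds for some $\eta>0$ and $k_n\ge n$. Then there is no $a\in(N)_1$ such that $af^{(n)}_{12}a^*=e^{(n)}_{12}$ for all $n$.
\end{lem}

\begin{proof}
Let $a\in(N)_1$. For large $n$ we have $d_{k_n}(a)<\eta$. Lemma \ref{Lem:Basic} (b) then yields $d_{\phi^2(k_n)}(af^{(n)}_{12}a^*)<3\eta$, so $af^{(n)}_{12}a^*\ne e^{(n)}_{12}$.
\end{proof}

\subsection{Non-embeddability results}

Recall that any two tensor sequences in an ultraproduct II$_1$ factor are unitarily conjugate. Indeed, for each $n$ their first $n$ terms generate unital matrix algebras of the same size, so the corresponding matrix units are conjugate by some unitary. The usual diagonal argument, applied to representing sequences of these unitaries, gives one unitary that works for all $n$.

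\begin{proof}[Proof of Theorem \ref{Thm:Ultra}]
Suppose that $M\nprec_NB$. The two tensor sequences provided by Lemma \ref{Lem:TwoSeq} for $P=M$ are conjugate by a unitary of $M$. This contradicts Lemma \ref{Lem:NoConj}. The last assertion follows from Lemma \ref{Lem:Examples} (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Sep}]
For a group $H$, filter $\LL(H)$ by the sets $X_k^H$ of elements with at most $k$ non-zero Fourier coefficients, with $\phi(k)=2k^2$. Let $d_k^H$ be the associated functions. If $G\le H$, the conditional expectation onto $\LL(G)$ maps the contractions of $X^H_k$ onto those of $X^G_k$. It also does not increase $\|\cdot\|_2$. Therefore
\begin{equation}\label{Eq:GH}
d_k^H(x)=d_k^G(x)\qquad\text{for all }x\in(\LL(G))_1\text{ and }k\in\NN.
\end{equation}

Apply Lemma \ref{Lem:TwoSeq} to $P=N=\LL(G)$ and $B=\CC1$. Let $a$ be a unitary in an ultrapower of $\LL(G)$ such that $af^{(n)}_{12}a^*=e^{(n)}_{12}$ for all $n$. The von Neumann algebra generated by $\LL(G)$ and $a$ is separable. By \cite[Theorem A]{CDI23}, it is contained in a II$_1$ factor $M$ with property (T), and such a factor is separable.

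Suppose that $G\le H$ and that $\iota\colon M\to\LL(H)$ is an embedding extending the inclusion of $\LL(G)$. By (\ref{Eq:GH}), the inequalities (\ref{Eq:Speeds}) hold for the filtration of $\LL(H)$. Since $\iota(a)f^{(n)}_{12}\iota(a)^*=e^{(n)}_{12}$ for all $n$, this contradicts Lemma \ref{Lem:NoConj}.
\end{proof}

\begin{rem}
Our arguments do not produce a separable factor without embeddings into group factors. Lemma \ref{Lem:Pigeon} needs uncountably many unitaries to obtain a common bound on $k$. In Theorem \ref{Thm:Sep}, the unitary $a$ is chosen after the embedding of $\LL(G)$ has been fixed, and the resulting factor could still embed into a group factor in some other way. We do not know whether every separable II$_1$ factor embeds into one with a Cartan subalgebra.
\end{rem}

\end{document}
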